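\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\third}{\tfrac13}
\newcommand{\half}{\tfrac12}

\title[Odd-degree Fermat fourfolds without a census]{The Hodge conjecture for Fermat fourfolds
of odd degree, without a census}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Hodge conjecture for the Fermat fourfold of every odd degree $m$, by a short argument
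that can be checked by hand. This contains Jumagulov's computer-assisted theorem for odd $m\le199$.
Whenever a Hodge character contains at least half of one of Aoki's standard characters in a suitable
position, we subtract that standard character. The number of entries does not grow, and when the
process stops every remaining entry has order dividing $15$, $21$, $33$ or $39$. These four levels
are settled by four divisor classes on Fermat surfaces. Beyond the classical results of Shioda, Ran
and Aoki, the proof uses only the Lefschetz $(1,1)$ theorem and the nonvanishing of $L(1,\chi)$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $X^n_m\subset\PP^{n+1}$ be the complex Fermat variety $x_0^m+\dots+x_{n+1}^m=0$. Its primitive
cohomology is a sum of eigenlines for the diagonal automorphisms, and an arithmetic condition tells
which of these lines lie in the span of the Hodge classes \cite{Shioda}. There are two classical ways
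to show that such a line is algebraic: (i)~the inductive structure of Fermat varieties
\cite{SK,Shioda,Ran}, and (ii)~Aoki's standard cycles \cite{Aoki87}. Da Silva \cite{daSilva} found a
class on $X^4_{33}$ to which neither applies directly. Jumagulov \cite{Jum} then proved the Hodge
conjecture for $X^4_m$ for all odd $m\le199$. He enumerated $78{,}299$ Galois orbits by machine, and
treated the thirteen that escape the classical tests by three further criteria. For fourfolds, the
results closest to ours are these.
\begin{center}\small
\begin{tabular}{lll}
\toprule
source & degrees & method\\
\midrule
Shioda, Ran, Aoki \cite{Shioda,Ran,Aoki87} & $m\le20$; prime powers & (i) and (ii)\\
da Silva \cite{daSilva} & $21$, $27$; $m\le100$ prime to $6$ & computer search\\
Jumagulov \cite{Jum} & odd $m\le199$ & computer census, three criteria\\
Favero--Kelly \cite{FK} & $33$ & scrolls on a cubic fourfold\\
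this paper & all odd $m$ & reduction to four levels, by hand\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[main theorem]\label{thm:main}
If $m\ge3$ is odd, then every rational Hodge class on $X^4_m$ is a rational combination of classes of
algebraic cycles. In particular this holds for all odd $m$ with $3\le m\le199$.
\end{theorem}

Two other works reach beyond $199$. The Hodge conjecture for CM abelian varieties, proved in a recent
preprint \cite{OpenAI} using the automorphic theory of Picard modular surfaces (see \cite{Milne}),
implies the conjecture for all Fermat varieties through (i). Also, Kang \cite{Kang} states it for
Fermat fourfolds of every degree, as a consequence of an estimate of motivic dimension. That statement
is used in \cite{MMRV}, whereas \cite{daSilva,Jum,FK} treat degree $33$ as an open case; we have not
verified Kang's argument. We use neither work. Our contribution is an elementary proof, in which a
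uniform reduction (Theorem~\ref{thm:red}) replaces the census. Earlier ideas that enter it are
credited in \S\ref{sec:methods}.

\medskip
\noindent\emph{Notation.} We treat all degrees at once by writing the residue $i\bmod m$ as
$i/m\in\Q/\Z$. A \emph{character} is a tuple $a=(a_0,\dots,a_{n+1})$ of nonzero elements of $\Q/\Z$
with sum zero, where $n\ge0$ is even. If $m$ kills every $a_i$, then $a$ determines the line
$V(a)\subset H^n_{\mathrm{prim}}(X^n_m,\C)$ on which $(\zeta_i)\in\mu_m^{n+2}$ acts by
$\prod\zeta_i^{ma_i}$. Define the odd function $B$ on $\Q/\Z$ by $B(0)=0$ and $B(x)=x-\half$ for
$0<x<1$. The character $a$ is \emph{Hodge} if $\sum_iB(ta_i)=0$ for all $t$ prime to $m$. It is
\emph{algebraic} if $V(a)$ lies in the complex span of the cycle classes. Neither property depends on
$m$ (see \S\ref{sec:group}).

A \emph{chain} is a finitely supported odd function $f\colon\Q/\Z\to\Z$. Let $\delta_x$ be the
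indicator function of $x$, and put $[x]=\delta_x-\delta_{-x}$ and $[a]=\sum_i[a_i]$. Thus $[-x]=-[x]$
and $[0]=[\half]=0$. The \emph{entries} of $f$ are the points $x$ with $f(x)>0$, each counted $f(x)$
times. Their number is the \emph{length} $|f|$. The chain $f$ is \emph{Hodge} if
\[
\sum_xf(x)B(tx)=0\qquad\text{for all $t$ prime to the orders of its entries.}
\]
Hodge chains form a group, and a character $a$ is Hodge exactly when $[a]$ is. For a prime $p$ and a
point $x$ of odd order, the \emph{standard chain} is
\[
s_{p,x}=\sum_{j=0}^{p-1}\Bigl[x+\frac jp\Bigr]-[px].
\]
Finally, $\A$ denotes the set of chains $[a]$ with $a$ an algebraic Hodge character.

\medskip
All the geometry is contained in the following restatement of classical results.

\begin{proposition}[the algebraic chains]\label{prop:group}
The set $\A$ is a group. It contains the standard chains and the chains of all Hodge quadruples. A
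Hodge character $a$ with $[a]\in\A$ is algebraic.
\end{proposition}

Call a chain \emph{small} if the order of each of its entries divides one of $15$, $21$, $33$, $39$.

\begin{theorem}[small-level closure]\label{thm:small}
Every small Hodge chain lies in $\A$.
\end{theorem}

\begin{theorem}[reduction]\label{thm:red}
A Hodge chain of length at most $6$ whose entries have odd order is the sum of a small Hodge chain and
an integer combination of standard chains.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By these three results every Hodge character of $X^4_m$ is algebraic. By (A) of
Appendix~\ref{app:cited}, every primitive rational Hodge class in $H^4$ is then a complex combination
of cycle classes, and hence a rational one. The rest of the cohomology of a smooth hypersurface is
spanned by powers of the hyperplane class.
\end{proof}

\section{The algebraic chains form a group (Proposition~\ref{prop:group})}\label{sec:group}

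The Hodge condition does not depend on $m$, because units modulo $m$ lift to units modulo any multiple
$cm$. For algebraicity, consider the finite map $\pi\colon X^n_{cm}\to X^n_m$, $(x_i)\mapsto(x_i^c)$.
We have $\pi_*\pi^*=\deg\pi$, and by equivariance $\pi^*$ identifies the two lines called $V(a)$. Both
$\pi^*$ and $\pi_*$ preserve cycle classes, so one line is algebraic exactly when the other is. We may
therefore regard any finite set of characters as having a common degree.

\begin{proof}[Proof of Proposition~\ref{prop:group}]
We use (B) and (C) of Appendix~\ref{app:cited}. A pair $(x,-x)$ is algebraic since $X^0_m$ is a finite
set, so $0\in\A$. The set $\A$ is closed under sums by (B1), and under negation because $V(-a)$ is the
complex conjugate of $V(a)$.

Suppose that $a,b$ are Hodge, $b$ is algebraic, and $[a]=[b]$. After appending suitable pairs $(x,-x)$
to each, $a$ and $b$ agree up to a permutation. (This includes pairs $(\half,\half)$, as both tuples
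have even length.) Permutations are induced by automorphisms, so (B1) and (B2) show that $a$ is
algebraic.

Hodge quadruples are algebraic by (A) and the Lefschetz $(1,1)$ theorem. If $px=0$, then $s_{p,x}=0$,
so assume $px\ne0$. The chain $s_{2,x}$ is that of the quadruple $(x,x+\half,-2x,\half)$, which is
Hodge because $B(y)+B(y+\half)=B(2y)$. For odd $p$, let $d\ge3$ be the order of $px$. Then $x=i/pd$
with $i$ prime to $d$, and $s_{p,x}\in\A$ by (C).
\end{proof}

\section{Lines and ruled functions (Lemmas~\ref{lem:top} and~\ref{lem:supp})}\label{sec:lines}

For odd $d$, let $T_d\subset\Q/\Z$ be the set of points of order exactly $d$. For a prime $p\mid d$
and $x\in T_d$, the \emph{$p$-line} through $x$ is $\ell=T_d\cap(x+\frac1p\Z)$. It has $p$ points if
$p^2\mid d$. Otherwise it has $p-1$ points, the missing one being of order $d/p$. Hence
\begin{equation}\label{eq:std}
s_{p,x}=\sum_{y\in\ell}[y]+\bigl(p+1-|\ell|\text{ terms $[z]$ with }z\in T_{d/p}\bigr).
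\end{equation}
A $p$-line is disjoint from its negative unless $d=p$.

A function $F$ on $T_d$, with values in a complex vector space, is \emph{ruled} if
$F=\sum_{p\mid d}F^{(p)}$ with each $F^{(p)}$ constant on every $p$-line. So a ruled function on $T_p$
is constant, and a ruled function on $T_1$ is zero. If $d=p^rk$ with $p\nmid k$, addition identifies
$T_{p^r}\times T_k$ with $T_d$. The \emph{slices} of $F$ are the functions $F_u(y)=F(u+y)$ on $T_k$,
for $u\in T_{p^r}$. The term $F^{(p)}$ has equal slices along each $p$-line, so
\begin{equation}\label{eq:slice}
\text{if $F$ is ruled and $u,v$ lie on one $p$-line, then $F_u-F_v$ is ruled.}
\end{equation}

When $9\nmid d$, write $d=e$ or $d=3e$ with $e$ prime to $6$. The \emph{profile} $P_df$ of a chain $f$
is the function on $T_e$ given by
\[
P_ef(y)=f(y),\qquad P_{3e}f(y)=f(y+\third)-f(y-\third).
\]
For $y\in T_e$ we have $P_e[y]=\delta_y-\delta_{-y}$ and
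$P_{3e}[y\pm\third]=\pm(\delta_y+\delta_{-y})$. So the support of $P_df$ is stable under negation, and
$\sum_y|P_df(y)|$ is at most twice the number of entries of order $d$.

\begin{lemma}[top level]\label{lem:top}
Let $f$ be a Hodge chain with no entry whose order is a proper multiple of $d$. Then $f|_{T_d}$ is
ruled. If $9\nmid d$, so is $P_df$.
\end{lemma}

\begin{proof}
Let $\chi$ be an odd primitive Dirichlet character modulo $d$, and let $N$ be a common multiple of $d$
and the orders of the entries. Multiply $\sum_xf(x)B(tx)=0$ by $\bar\chi(t)$ and sum over
$t\in(\Z/N)^\times$. If the order $n$ of $x$ is not a multiple of $d$, then $x$ contributes nothing,
because $B(tx)$ factors through $(\Z/n)^\times$ and $\chi$ does not. What remains is
\[
\frac{\varphi(N)}{\varphi(d)}\Bigl(\sum_v\bar\chi(v)B(v/d)\Bigr)\Bigl(\sum_u\chi(u)f(u/d)\Bigr)=0,
\]
with $u,v$ running over $(\Z/d)^\times$. The first sum is nonzero by (D) of Appendix~\ref{app:cited},
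so the second vanishes. It also vanishes for even $\chi$, since $f$ is odd. Thus $u\mapsto f(u/d)$ is a
combination of imprimitive characters. Each of these factors through some $(\Z/(d/p))^\times$, which
means that it is constant on $p$-lines. The claim about $P_df$ follows from \eqref{eq:slice}.
\end{proof}

\begin{lemma}[small supports]\label{lem:supp}
Let $e$ be prime to $6$, and let $h\ne0$ be a ruled function on $T_e$ with support $Y$.
\begin{enumerate}
\item[(a)] We have $|Y|\ge4$. If $|Y|\le6$, then $Y$ is a line and $h$ is constant on it.
\item[(b)] If $Y=-Y$ and $|Y|\le12$, then one of the following holds:
\begin{enumerate}
\item[(i)] $e\in\{5,7,11,13\}$ and $h$ is constant;
\item[(ii)] $h$ is constant on every $5$-line, and $Y$ consists of two distinct $5$-lines $\ell$ and
$-\ell$;
\item[(iii)] $e=7k$ with $k>1$ and $7\nmid k$, and each of the six slices $h_u$, $u\in T_7$, is
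supported on exactly two points.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\sum_{q\le p}h^{(q)}$, with $h^{(q)}$ constant on $q$-lines and the prime $p\mid e$ as small
as possible. If $p=5$, then $h$ is constant on $5$-lines. These are disjoint and have $4$ or $5$
points, and negation fixes none of them unless $e=5$. This gives (a), and (i) or (ii) in (b).

Let $p\ge7$, and write $e=p^rk$ with $p\nmid k$. Let $\Lambda$ be the span of the functions on $T_k$
that are constant on $q$-lines for some prime $q<p$ dividing $k$. By the choice of $p$, some slice
$h_u$ is not in $\Lambda$. For every $v$ on the $p$-line $L\subset T_{p^r}$ through $u$ we have
$h_v-h_u\in\Lambda$, and so $h_v\ne0$. Hence $|Y|\ge|L|\ge6$. This proves the bound $|Y|\ge4$ for
every $e$. Applying that bound on $T_k$ and using \eqref{eq:slice}, we see that
\begin{center}
two slices along $L$ that are each supported on one point are equal.
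\end{center}

If $|Y|\le6$, then each slice along $L$ is supported on one point and all other slices vanish. So the
slices along $L$ are equal, which proves (a).

In (b) we must have $r=1$, since otherwise $L$ and $-L$ give $|Y|\ge2p>12$. Thus $L=T_p$. If $k=1$ we
are in case (i). If $k>1$, no slice $h_v$ is supported on a single point $y$, since $h_{-v}$ would be
supported on $-y\ne y$. Therefore $2(p-1)\le|Y|\le12$, which is case (iii).
\end{proof}

\section{The small-level closure theorem (Theorem~\ref{thm:small})}\label{sec:small}

\begin{proof}
For $q=5,7,11,13$, let $\xi_q$ be the character with denominator $3q$ and the numerators shown below.
\begin{center}\small
\begin{tabular}{clllc}
\toprule
$3q$ & $\xi_q$ & $t$ & $t\xi_q$ & sum\\
\midrule
$15$ & $(1,7,10,12)$ & $2,4,7$ & $(2,14,5,9)$, $(4,13,10,3)$, $(7,4,10,9)$ & $30$\\[2pt]
$21$ & $(1,4,18,19)$ & $2,4,5$ & $(2,8,15,17)$, $(4,16,9,13)$, $(5,20,6,11)$ & $42$\\
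 & & $8,10$ & $(8,11,18,5)$, $(10,19,12,1)$ & $42$\\[2pt]
$33$ & $(1,31,4,25,16,22)$ & $5$ & $(5,23,20,26,14,11)$ & $99$\\[2pt]
$39$ & $(1,37,16,7,22,34)$ & $2,4$ & $(2,35,32,14,5,29)$, $(4,31,25,28,10,19)$ & $117$\\
 & & $8$ & $(8,23,11,17,20,38)$ & $117$\\
\bottomrule
\end{tabular}
\end{center}
Multiplication by $4$ permutes the entries of $\xi_{11}$, and multiplication by $16$ permutes those of
$\xi_{13}$. Up to sign and these symmetries, $1$ and the listed values of $t$ represent all units
modulo $3q$. So the last column shows that each $\xi_q$ is Hodge.

The quadruples $\xi_5$ and $\xi_7$ have their chains in $\A$ by Proposition~\ref{prop:group}. Both
sextuples have the shape $(x,-2x,y,-2y,z,w)$, and for such a sextuple
\[
[\xi_q]-s_{2,x}-s_{2,y}=[\half-x]+[\half-y]+[z]+[w].
\]
The left side is Hodge, so the right side is the chain of a Hodge quadruple. Thus $[\xi_q]\in\A$ in
all four cases.

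Each $\xi_q$ has $(q-1)/2$ entries of order $3q$. Their numerators are all $1$ modulo $3$, so they have
the same component in $T_3$, and the values of $P_{3q}[\xi_q]$ add up to $\pm(q-1)$. This profile is
constant on $T_q$ by Lemma~\ref{lem:top}, so it equals $\pm1$.

Now let $f$ be a small Hodge chain, and take the four values of $q$ in turn. The profile $P_{3q}f$ is
a constant integer by Lemma~\ref{lem:top}. After subtracting a multiple of $[\xi_q]$, it is zero. Then
$f$ is constant on each $3$-line $\{y+\third,y-\third\}$ of $T_{3q}$. Subtracting
$\sum_{y\in T_q/\pm1}f(y+\third)\,s_{3,y}$ removes all entries of order $3q$. These changes affect
only the orders $3q$, $q$ and $3$. We are left with a Hodge chain whose entries have prime order. On
each $T_p$ it is odd, and constant by Lemma~\ref{lem:top}, so it is zero.
\end{proof}

\section{The reduction theorem (Theorem~\ref{thm:red})}\label{sec:red}

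Let $f$ be a Hodge chain with $|f|\le6$ whose entries have odd order. Call $f$ \emph{reduced} if there
is no line on which $f$ is positive at more than half of the points. As $f$ is odd, the same then
holds for negative values. In particular,
\begin{equation}\label{eq:const}
\text{a reduced chain that is constant on a line vanishes on that line.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
\emph{Step 1: we may assume that $f$ is reduced.} Suppose that $f$ is positive at $c>|\ell|/2$ points
of a $p$-line $\ell\subset T_d$. Then $2c\ge p+1$, and $\ell\ne-\ell$ because $f$ is odd. Subtract
$s_{p,x}$, where $x\in\ell$. By \eqref{eq:std}, the number of entries of order $d$ falls by
$2c-|\ell|\ge p+1-|\ell|>0$, while at most $p+1-|\ell|$ entries of order $d/p$ appear. So the length
does not increase, and the sum of the orders of the entries decreases. After finitely many such moves
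$f$ is reduced.

We show that a reduced $f$ is small. Let $d$ be maximal, for divisibility, among the orders of its
entries. By Lemma~\ref{lem:top}, $f|_{T_d}$ is ruled. We must prove that $d\in\{15,21,33,39\}$.

\smallskip
\emph{Step 2: $9\nmid d$.} Suppose that $d=3^re$ with $r\ge2$ and $3\nmid e$. Choose a $3$-line
$\{u_1,u_2,u_3\}\subset T_{3^r}$ such that the slices $F_i(y)=f(u_i+y)$ on $T_e$ are not all zero. As
$f$ is reduced, each triple $(F_1(y),F_2(y),F_3(y))$ has median $0$. The triple is therefore determined
by the value at $y$ of
\[
h=(F_1-F_2,\;F_2-F_3)\colon T_e\to\C^2.
\]
So $h\ne0$, and $h$ is ruled by \eqref{eq:slice}. Its support has at most $6$ points, because our
$3$-line is disjoint from its negative. By Lemma~\ref{lem:supp}(a), $h$ is a nonzero constant on some
line. Then some $F_i$ is a nonzero constant on that line, contrary to \eqref{eq:const}.

\smallskip
Hence $d=e$ or $d=3e$ with $e$ prime to $6$. From now on put $h=P_df$. This function is ruled, and it
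is nonzero by \eqref{eq:const}. Its support is symmetric and $\sum|h(y)|\le12$, so
Lemma~\ref{lem:supp}(b) applies. In cases (i) and (ii), \eqref{eq:const} forces $d=3e$. Case (i) is
thus the desired conclusion, and it remains to exclude the other two.

\smallskip
\emph{Step 3: case (iii) is impossible.} Here $h$ has $12$ points in its support, so $f$ has six
entries, all of order $d$. Put $n=d/7$ and write $f=\sum_{i=1}^6[u_i+z_i]$ with $u_i\in T_7$ and
$z_i\in T_n$. Multiply the entries by each of the six units $t$ modulo $d$ with $t\equiv1\pmod n$, and
add the results. This gives the Hodge chain
\[
\sum_i\sum_{u\in T_7}[u+z_i]=\sum_is_{7,z_i}+g,\qquad g=\sum_i\bigl([7z_i]-[z_i]\bigr).
\]
So $g$ is Hodge, and $P_ng$ is ruled on $T_k$ by Lemma~\ref{lem:top}. The profile of $\sum_i[z_i]$ is
$\bar h=\sum_{u\in T_7}h_u$. Since $7\equiv1\pmod3$, we get
\[
P_ng(7y)=\bar h(y)-\bar h(7y).
\]
Fix one slice $H=h_u$. By \eqref{eq:slice}, $\bar h-6H$ is ruled, and multiplication by $7$ permutes
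the lines of $T_k$. Hence $y\mapsto H(y)-H(7y)$ is ruled. This function is supported on at most four
points and its values add up to zero, so it vanishes by Lemma~\ref{lem:supp}(a). Multiplication by $7$
therefore permutes the two points in the support of $H$, and $k$ divides $7^2-1=48$. But $k>1$ is prime
to $6$.

\smallskip
\emph{Step 4: case (ii) is impossible.} We have $|\ell|\ge4$ and $\sum|h(y)|\le12$, so after replacing
$f$ by $-f$ if necessary, $h=1$ on $\ell$. As $f$ is reduced along $3$-lines, the pair
$\bigl(f(y+\third),f(y-\third)\bigr)$ is $(0,0)$ where $h(y)=0$, and is $(1,0)$ or $(0,-1)$ for
$y\in\ell$. As $f$ is reduced along the $5$-lines $\ell\pm\third$, each of these two values occurs for
exactly half of the points of $\ell$. So $|\ell|=4$. It follows that $d=15k$ with $k>1$ prime to $30$,
and $\ell=z+T_5=\{y_1,\dots,y_4\}$ for some $z\in T_k$. With a suitable numbering,
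\[
f=[y_1+\third]+[y_2+\third]-[y_3-\third]-[y_4-\third]+\rho,
\]
where $|\rho|\le2$ and $\rho$ has no entry of order $d$.

Every entry of $\rho$ has order dividing $d$. Otherwise $f$ would have a second maximal order $d'$,
with at most two entries. By Step~2 and the paragraph after it, the profile at $d'$ would be nonzero
and ruled, with at most four points in its support. Lemma~\ref{lem:supp}(b) would then give
$d'\mid15$, contradicting the maximality of $d'$.

Consider the Hodge chain
\begin{align*}
f'&=f-s_{5,z+1/3}+s_{3,y_3}+s_{3,y_4}\\
&=\rho+\underbrace{[5z-\third]-[z+\third]}_{\text{order }3k}
+\underbrace{[y_3]+[y_4]-[3y_3]-[3y_4]}_{\text{order }5k}.
\end{align*}
The orders of its entries are proper divisors of $15k$, so Lemma~\ref{lem:top} applies to $f'$ at both
$3k$ and $5k$.

The terms marked as having order $3k$ have a profile supported on the four distinct points
$\pm z,\pm5z$. Every line in $T_k$ has at least six points, so this profile is not ruled, by
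Lemma~\ref{lem:supp}(a). Hence $\rho$ has an entry of order $3k$, and so at most one entry of order
$5k$.

Thus $f'|_{T_{5k}}$ has at most ten points in its support. By Lemma~\ref{lem:supp}(b) it is constant
on every $5$-line, and in particular on $\ell$. On the other hand, $-z$ and $\pm3z$ all differ from
$z$, so the terms marked as having order $5k$ take the values $0,0,1,1$ on $\ell$. A single entry of
$\rho$ changes at most one of these values. This contradiction completes the proof.
\end{proof}

\begin{remark}
Most of the individual classes treated in \cite{Jum} disappear in Step~1. For example,
$(1,19,20,28,30,37)/45$ contains the $5$-line $\{1,19,28,37\}/45$. Subtracting $s_{5,1/45}$ leaves
$(1,4,6,7)/9$, whose chain is $s_{3,1/9}$. The listed classes of degree $105$ also contain a $5$-line.
\end{remark}

\section{Methods and provenance}\label{sec:methods}

No computer is used, and the only numerical verification is the table in \S\ref{sec:small}. The proof
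depends on no result of \cite{Jum}, but it borrows from that paper. The idea of settling da Silva's
class $\xi_{11}$ by passing to degree $66$ is Jumagulov's, and the identity in \S\ref{sec:small} is a
variant of his. The sextuple $\xi_{13}$ also appears there, where it is treated through a product of
curves; here the same identity handles both sextuples. The Hodge quadruples we use belong to the
exceptional ones studied by Meyer and Neutsch \cite{MN}.

Working modulo pairs and standard characters is Aoki's method \cite{Aoki83,Aoki87}. The use of
$L(1,\chi)\ne0$ in Lemma~\ref{lem:top} goes back to Koblitz and Rohrlich \cite{KR} and to
\cite{Aoki83}. Shortening a character by standard ones, with changes of degree allowed, is carried out
algorithmically in \cite{MMRV}. Step~1 imitates Dehn's algorithm in group theory, and the slicing in
Lemma~\ref{lem:supp} is familiar from the study of vanishing sums of roots of unity \cite{LL}. To our
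knowledge, Theorem~\ref{thm:red} and its proof are new. The argument makes no claim about even
degrees.

\appendix
\section{The cited statements of Shioda, Ran, Aoki and Dirichlet}\label{app:cited}

Besides the Lefschetz theorems, we use the following results, stated in the notation of
\S\ref{sec:intro}. The symbol $*$ denotes concatenation of tuples.

\begin{enumerate}
\item[(A)] \cite[Thm.~I]{Shioda}. For even $n$, the space $H^n_{\mathrm{prim}}(X^n_m,\C)$ is the direct
sum of the lines $V(a)$, over the characters $a$ with $n+2$ entries killed by $m$. The complex span of
the primitive rational Hodge classes is the sum of the $V(a)$ with $a$ Hodge.

\item[(B)] \cite[Thm.~1-4]{Aoki87}, due to Shioda \cite{Shioda} and Ran \cite{Ran}. Let $a$ and $b$ be
Hodge characters of the same degree $m$.
\begin{enumerate}
\item[(B1)] If $a$ and $b$ are algebraic, then $a*b$ is algebraic.
\item[(B2)] If $b$ is a concatenation of pairs $(x,-x)$ and $a*b$ is algebraic, then $a$ is algebraic.
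\end{enumerate}

\item[(C)] \cite[\S1 and Thm.~2-1]{Aoki87}. Let $p$ be an odd prime, $d>2$, $m=pd$ and $\gcd(i,d)=1$.
Then
\[
\bigl(i,\ i+d,\ \dots,\ i+(p-1)d,\ -pi\bigr)/m
\]
is an algebraic Hodge character of $X^{p-1}_m$.

\item[(D)] \cite[Ch.~4]{Wash}. If $\chi$ is an odd primitive Dirichlet character modulo $d$, then
$\sum_{v\in(\Z/d)^\times}\bar\chi(v)B(v/d)$ is a nonzero multiple of $L(1,\chi)$, and is therefore
nonzero.
\end{enumerate}

\end{document}
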